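# Pseudodifferential operators with symbols in weighted modulation spaces on Sobolev and Wiener amalgam spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero and Nicola found the exponents for which all symbols in $M^{p,q}$ give bounded operators on $W(L^r,L^s)$. We solve the same problem for symbols of arbitrary order and arbitrary smoothness in each of the two variables, acting between any two Sobolev spaces modelled on Wiener amalgam spaces. The conditions are explicit, necessary and sufficient for all Lebesgue exponents in $[1,\infty]$, and no endpoint is left open. For $p<q$ they do not always split into a local and a global part. We also find the exact smoothness needed on $W(L^r,L^s)$ when the symbol class carries a radial weight.

## 1. Introduction

A symbol $a\in\mathcal S'(\mathbb R^{2d})$ determines the operator
$$a(x,D)f(x)=\int_{\mathbb R^d}a(x,\omega)\hat f(\omega)e^{2\pi ix\omega}\,d\omega,\qquad f\in\mathcal S(\mathbb R^d).$$
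It is a classical question how little regularity of $a$ makes this operator bounded on $L^r$. Sufficient conditions in terms of Hölder, Besov and modulation norms are due to Miyachi [12], Sugimoto [16] and Tomita [17]. On $L^2$, Sjöstrand [15] showed that $a\in M^{\infty,1}$ is enough. Cordero and Nicola [1] settled the question for unweighted modulation spaces. They proved that all symbols in $M^{p,q}$ give bounded operators on $W(L^r,L^s)$, which is $L^r$ for $s=r$, if and only if
$$\frac1p\ge\Big|\frac1r-\frac12\Big|+\frac1{q'},\qquad q\le\min\{r,r',s,s'\}.\tag{1.1}$$

Outside this range one may try to restore boundedness by lowering the order of the symbol, by increasing its smoothness, or by losing derivatives. The exact price is known in special cases. Cunanan [3] found the critical loss $d|1/r-1/2|$ for $M^{\infty,1}$. Guo and Zhao [9], whose work is the closest to ours, found the range for unweighted symbols between two different amalgam spaces, also for multilinear operators. They also treated $M^{\infty,1}$ on Bessel potential amalgam spaces, and for certain weights they reduced the problem to a local and a global estimate. For the action on modulation spaces, see [2, 7].

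Here we determine the price in general. Let $M^{p,q}_{m,\kappa,\lambda}$ be the modulation space on $\mathbb R^{2d}$ with weight
$$\langle\omega\rangle^{-m}\langle\zeta_1\rangle^{d\kappa}\langle\zeta_2\rangle^{d\lambda},$$
where $(\zeta_1,\zeta_2)$ is dual to $(x,\omega)$. Its elements have order $m$, with $d\kappa$ derivatives in $x$ and $d\lambda$ derivatives in $\omega$. Let $W_t(L^r,L^s)=\langle D\rangle^{-t}W(L^r,L^s)$, so that $W_t(L^r,L^r)$ is the Sobolev space $L^r_t$. We ask when
$$a(x,D):W_{t_1}(L^{r_1},L^{s_1})\to W_{t_2}(L^{r_2},L^{s_2})\ \text{ is bounded for all }a\in M^{p,q}_{m,\kappa,\lambda}.\tag{1.2}$$

To state the answer, put
$$P=\frac1{p'},\quad Q=\frac1{q'},\quad A_1=\min\Big\{\frac1{r_1'},\frac12\Big\},\quad A_2=\min\Big\{\frac1{r_2},\frac12\Big\},\quad S_1=\frac1{s_1},\quad S_2=\frac1{s_2'},$$
$$S=S_1+S_2,\qquad\alpha_1=\frac{t_1-m}d,\qquad\alpha_2=-\frac{t_2}d,\qquad\Sigma=\alpha_1+\alpha_2+\kappa .$$
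Set $A^\sharp=1-A$ and $A^\flat=1/2$ for $A>0$, and $0^\sharp=0^\flat=0$. With $i=1,2$, define nine numbers:
$$\begin{aligned}x_i&=\alpha_i+\kappa,&y_i&=x_i+A_i-Q,&z_i&=\Sigma+A_i-Q,\\ x_0&=\alpha_1+\alpha_2,&y_0&=x_0+A_1+A_2-P,&z_0&=\Sigma+A_1+A_2-P-Q.\end{aligned}\tag{1.3}$$

**The local condition (L).** The numbers (1.3) are nonnegative. The following implications hold, as do those obtained by exchanging the indices 1 and 2.

- (L1) If $y_1=0$, or if $z_1=x_0x_2=0$, then $Q\le A_1^\sharp$.
- (L2) If $z_1=0$, then $Q\le A_1^\sharp+A_2^\flat$.
- (L3) If $y_0=0$, or if $z_0=x_2=Q=0$, then $P\le A_1^\sharp+A_2^\sharp$.
- (L4) If $z_0=0$, then $Q\le A_1^\sharp+A_2^\sharp$.
- (L5) If $z_0=y_2=0$, then $P\le A_1^\sharp$.
- (L6) If $z_0=y_0=0$, then $Q=0$.

When $r_1>1$ and $r_2<\infty$, (L2)–(L4) are automatic.

**The global condition $(\mathrm G_\theta)$**, for $0\le\theta\le1$. With $\gamma=\min\{S_1,S_2,S-\theta\}$, one has $\gamma\ge0$ and $\lambda\ge(Q-\gamma)_+$. If $\lambda=Q-\gamma>0$, then moreover $\max\{S_1,S_2\}<\theta<S$ and $Q\le S$.

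**The interaction condition (I).** Put $\theta_*=S-(Q-\lambda)_+$ and $w=\min\{x_1,x_2\}+\theta_*-Q$.

- (I1) $x_1,x_2,y_1,y_2>0$. If $x_0=0$, then also $z_1,z_2>0$.
- (I2) If $z_0z_1z_2=0$, then $Q\le S$ and $A_1A_2>0$.
- (I3) $w\ge0$. If $w=0$, then $Q\le S$ and $P<\theta_*$.

The main result is the following (Theorems 3.6 and 4.5).

*Let $1\le p,q,r_1,r_2,s_1,s_2\le\infty$ and $m,\kappa,\lambda,t_1,t_2\in\mathbb R$. Then (1.2) holds if and only if (L) holds, $(\mathrm G_P)$ holds, and at least one of $(\mathrm G_Q)$ and (I) holds.*

Without weights and with equal spaces, this is (1.1). Condition (I) is needed only for $p<q$, and there it can change the critical smoothness itself. For example, take $M^{1,2}_{0,\kappa,\lambda}$ acting from $W(L^2,L^\infty)$ to $W(L^2,L^1)$. Conditions (L) and $(\mathrm G_P)$ say that $\kappa\ge0$ and $\lambda>1/2$, whereas the true range is $\kappa,\lambda>1/2$.

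One special case is the exact loss of derivatives for the classes of [1] (Corollary 4.6).

*All symbols in $M^{p,q}$ give bounded operators $L^r_t\to L^r$ if and only if*
$$q\le\min\{r,r',p'\},\qquad t\ge t_0:=d\Big(\Big|\frac1r-\frac12\Big|+\frac1{q'}-\frac1p\Big)_+,\tag{1.4}$$
*where $t=t_0>0$ is excluded exactly when $r=1$ or $q=r'$.*

In particular, the equality case for $r=1,\infty$, admitted in the arXiv version of [3], must be excluded.

Finally we consider the class $M^{p,q}_\nu$ with the radial weight $\langle\zeta\rangle^{d\nu}$. Put
$$\eta=\min\Big\{\frac1r,\frac1{r'},\frac1p-\Big|\frac1r-\frac12\Big|\Big\},\quad\gamma=\min\Big\{\frac1s,\frac1{s'},\frac1p\Big\},\quad\nu_0=(Q-\eta)_++(Q-\gamma)_+.\tag{1.5}$$

*All symbols in $M^{p,q}_\nu$ give bounded operators on $W(L^r,L^s)$ if $\eta\ge0$ and $\nu>\nu_0$. This fails if $\eta<0$ or $\nu<\nu_0$.*

Theorem 5.1 also decides the case $\nu=\nu_0$. We do not treat exponents below 1 or weights in $x$.

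Section 2 reduces the problem to sequences and collects the tools. Sections 3 and 4 prove sufficiency and necessity. Section 5 deals with the radial weight.

**Notation.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $T_x$, $M_\omega$ for translation and modulation. Sequence spaces are indexed by reciprocal exponents: $\ell^{(\theta)}=\ell^{1/\theta}$, with (quasi-)norm $\|\cdot\|_{(\theta)}$. Thus $\ell^{(\theta)}\subset\ell^{(\theta')}$ for $\theta\ge\theta'$, and indices add in Hölder's inequality. We set
$$N=2^d,\qquad\Delta_j=\{n\in\mathbb Z^d:2^j\le\langle n\rangle<2^{j+1}\},$$
so that $|\Delta_j|\asymp N^j$ for $j\ge0$. Input sequences on $\mathbb Z^d$ are nonnegative and finitely supported. The restriction of $F$ to $\Delta_{j-1}\cup\Delta_j\cup\Delta_{j+1}$ is $F^j$, and $F^*(1)\ge F^*(2)\ge\dots$ is its rearrangement. Implicit constants depend only on $d$ and the parameters.

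## 2. Preliminary results

### 2.1. Function spaces and discretization

The norm of $W(L^r,L^s)$ is the $\ell^s_k$ norm of $\|f\|_{L^r(k+[0,1)^d)}$. The modulation space with weight $\Omega$ has norm
$$\big\|\,\|\Omega(z,\zeta)\langle a,M_\zeta T_z\varphi\rangle\|_{L^p_z}\big\|_{L^q_\zeta},\qquad0\ne\varphi\in\mathcal S(\mathbb R^{2d});$$
see [6]. As in [1], boundedness of an operator means that the norm estimate holds on $\mathcal S$.

For $0\le A\le1/2$ put
$$[F]_A=\inf\{\|f\|_{L^{1/(1-A)}(\mathbb T^d)}:|\hat f|\ge F\}.$$
This quantity is monotone and translation invariant. Using Fejér means, we may restrict to trigonometric polynomials $f$.

We need the de Leeuw–Kahane–Katznelson theorem ([4]; see [14] for $\mathbb T^d$): every $F\in\ell^2(\mathbb Z^d)$ is majorized by some $|\hat f|$ with $\|f\|_\infty\lesssim\|F\|_2$. It allows us to replace a local exponent $r$ by $\min\{r,2\}$, a reduction made in [9] through Khinchin's inequality.

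**Proposition 2.1.** *Let $\mu(\zeta)$ be $\langle\zeta_1\rangle^{d\kappa}\langle\zeta_2\rangle^{d\lambda}$ or $\langle\zeta\rangle^{d\nu}$, and put*
$$W=\langle n\rangle^{-d\alpha_1}\langle n+v\rangle^{-d\alpha_2}\mu(v,u)^{-1}.$$
*Property (1.2) for the weight $\langle\omega\rangle^{-m}\mu(\zeta)$ is equivalent to the estimate*
$$\Phi:=\Big\|\,\|WF_k(n)G_{k+u}(n+v)\|_{\ell^{(P)}_{k,n}}\Big\|_{\ell^{(Q)}_{u,v}}\lesssim\big\|[F_k]_{A_1}\big\|_{(S_1)}\big\|[G_k]_{A_2}\big\|_{(S_2)}\tag{2.1}$$
*for all finite families $(F_k)$, $(G_k)$ indexed by $k\in\mathbb Z^d$.*

*Proof.* Let $R(g,f)(x,\omega)=g(x)\overline{\hat f(\omega)}e^{-2\pi ix\omega}$. This is the symbol of $\langle\cdot,f\rangle g$, and $\langle a(x,D)f,g\rangle=\langle a,R(g,f)\rangle$.

Fix $\psi\in\mathcal S$ and $h>0$, and put $\psi_{k,n}=M_nT_{hk}\psi$. For each $t$, the functions $\langle n\rangle^{-t}\langle\cdot+n\rangle^t\hat\psi$ form a bounded subset of $\mathcal S$. Hence, for fixed $t,t'$,
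$$R(\langle D\rangle^{t'}\psi_{k+u,n+v},\langle D\rangle^t\psi_{k,n})=\langle n\rangle^t\langle n+v\rangle^{t'}M_{(v,-hu)}T_{(h(k+u),n)}\Theta_{k,n,u,v},$$
where the $\Theta_{k,n,u,v}$ stay in a bounded subset of $\mathcal S(\mathbb R^{2d})$. The short-time Fourier transforms of the shifted functions $\Theta_{k,n,u,v}$ decay rapidly and uniformly away from the corresponding lattice points. By the inversion formula and Young's inequality, their coefficient and synthesis maps are bounded between the modulation space and $\ell^q_{u,v}\ell^p_{k,n}$ with weight $\langle n\rangle^{-m}\mu(v,u)$, exactly as in [6, §12.2].

Write $T_a=\langle D\rangle^{t_2}a(x,D)\langle D\rangle^{-t_1}$. Taking $(t,t')=\pm(-t_1,t_2)$ gives two facts.

(a) $\langle T_a\psi_{k,n},\psi_{k+u,n+v}\rangle=W\beta_{k,n,u,v}$, with $\|\beta\|_{\ell^q\ell^p}\lesssim\|a\|$.

(b) For finitely supported $\beta$, the operator $\sum W\beta\,\langle\cdot,\psi_{k,n}\rangle\psi_{k+u,n+v}$ equals $T_a$ for a symbol with $\|a\|\lesssim\|\beta\|_{\ell^q\ell^p}$.

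Choose a real $\psi\in C_0^\infty((-\frac12,\frac12)^d)$ with $\sum_k\psi(x-k/2)^2=1$, and $h=1/2$. Then $f=\sum\langle f,\psi_{k,n}\rangle\psi_{k,n}$ in $\mathcal S$, and the $\langle f,\psi_{k,n}\rangle$ are the Fourier coefficients of the periodization of $fT_{k/2}\psi$. By (a), (2.1) and monotone convergence,
$$|\langle T_af,g\rangle|\lesssim\|a\|\,\|f\|_{W(L^{r_1},L^{s_1})}\|g\|_{W(L^{\min\{r_2',2\}},L^{s_2'})}.$$
This implies (1.2).

Conversely, (1.2) and the Banach–Steinhaus theorem give
$$|\langle T_af,g\rangle|\lesssim\|a\|\,\|f\|_{W(L^{r_1},L^{s_1})}\|g\|_{W(L^{r_2'},L^{s_2'})}.$$
Now use the window $\psi(\cdot/2)$ and $h=2$. Choose trigonometric polynomials $f_k$ with $|\hat f_k|\ge F_k$ and $\|f_k\|_{r_1}\lesssim[F_k]_{A_1}$; for $r_1>2$ this uses [4]. The function $f=\sum_kf_k\psi_{k,0}$ satisfies $\langle f,\psi_{k,n}\rangle=\hat f_k(n)$. Construct $g$ from $(G_k)$ in the same way. The supremum over $\beta$ in (b) gives (2.1). ∎

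Exchanging $F$ and $G$ in (2.1) exchanges the indices 1 and 2. We use this symmetry freely.

### 2.2. Fourier coefficients

Put
$$\mathcal C_j^\sigma F=\sum_{i\ge0}N^{-\varepsilon|i-j|}N^{i\sigma}F^*(N^i),$$
where $\varepsilon>0$ is small in terms of the exponents at hand. Convolution with an exponentially decaying sequence is bounded on every $\ell^{(\theta)}$. In particular $\|\mathcal C^\sigma F\|_{(\sigma)}\asymp\|F\|_{(\sigma)}$.

**Lemma 2.2.** *Let $[F]_A\le1$.*

(i) *$\|F\|_{(A)}\le1$, and $(\|F^j\|_{(A)})_j$ has bounded $\ell^{(A^\flat)}$ norm.*

(ii) *$\|\mathcal C^AF\|_{(A^\sharp)}\lesssim1$, and $N^{j(A-\sigma)}\|F^j\|_{(\sigma)}\lesssim\mathcal C^A_jF$ for $\sigma>A$.*

(iii) *Let $\alpha\ge0$ and $\tilde F=\langle\cdot\rangle^{-d\alpha}F$. Then $\mathcal C_j^{\alpha+A}\tilde F\lesssim\mathcal C_j^AF$. Moreover $\|\tilde F\|_{(\sigma)}\lesssim1$ if $0\le\sigma<\alpha+A$, or if $\sigma=\alpha+A\le A^\sharp$.*

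*Proof.* For $A=0$, (i) and the first part of (ii) follow from $F\le1$. For $A>0$, put $r=1/(1-A)\in(1,2]$. Then (i) follows from the Hausdorff–Young inequality and the Littlewood–Paley embedding $L^r\subset B^0_{r,2}$; it is Kellogg's inequality [10]. The first part of (ii) is Paley's inequality $\sum_l l^{r-2}\hat f^*(l)^r\lesssim\|f\|_r^r$ [19, Ch. XII].

The second part of (ii) holds because $F^j$ has $O(N^j)$ entries. Finally $\tilde F^*(2l-1)\lesssim l^{-\alpha}F^*(l)$, which together with (ii) gives (iii). ∎

### 2.3. Convolution estimates

Set $\Psi_\theta(F,G)(v)=\|F(n)G(n+v)\|_{\ell^{(\theta)}_n}$. We have
$$\|\Psi_\theta(F,G)\|_{(\eta)}\le\|F\|_{(\sigma)}\|G\|_{(\tau)}\qquad\text{if }0\le\eta\le\min\{\sigma,\tau,\sigma+\tau-\theta\}.\tag{2.2}$$
To see this, increase $\theta$ to $\sigma+\tau-\eta$ and apply Young's inequality to $F^{1/\theta}$ and $G^{1/\theta}$. By Hölder's inequality it follows that, for $\sigma+\tau\ge P$,
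$$\|\Psi_P(F,G)\|_{\ell^{(Q)}(\Delta_j)}\lesssim N^{j\max\{0,\,Q-\sigma,\,Q-\tau,\,P+Q-\sigma-\tau\}}\|F\|_{(\sigma)}\|G\|_{(\tau)}.\tag{2.3}$$
If $G$ has $O(N^j)$ entries, (2.3) also holds for $\sigma+\tau<P$. One applies it with $P-\sigma$ in place of $\tau$ and then uses Hölder's inequality on $G$.

The next lemma is a scale-by-scale form of O'Neil's inequality [13].

**Lemma 2.3.** *Let $0\le\theta\le1$ and $0<\eta<\vartheta\le1$, and let $V\subset\mathbb Z^d$ have $O(N^j)$ points. Then $N^{j(\eta-\vartheta)}\|\Psi_\theta(F,G)\|_{\ell^{(\vartheta)}(V)}$ is bounded by a constant times*

(i) *$\mathcal C_j^\sigma F\;\mathcal C_j^\tau G$, if $\eta=\sigma+\tau-\theta<\min\{\sigma,\tau\}$;*

(ii) *$\mathcal C_j^\sigma F\;\|G\|_{(\tau)}$, if $\eta=\sigma<\tau$ and $\theta\le\tau$.*

*Proof.* Split $F$ into the pieces carrying its entries of rank in $[N^i,N^{i+1})$. Split $G$ likewise, with index $l$. Apply (2.2) with the indices $\sigma+\varepsilon_1$, $\tau+\varepsilon_2$, $\eta+\varepsilon_1+\varepsilon_2$, where $|\varepsilon_1|=|\varepsilon_2|=\varepsilon$, and then Hölder's inequality on $V$. The pair $(i,l)$ contributes at most a constant times
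$$N^{(i-j)\varepsilon_1+(l-j)\varepsilon_2}\,N^{i\sigma}F^*(N^i)\,N^{l\tau}G^*(N^l).$$
Choosing the favourable signs and summing gives (i). For (ii), split only $F$ and take $\varepsilon_2=0$. ∎

Part (ii) excludes $\sigma=\tau$. We reach that case by working with the functions themselves. For a fixed smooth window, the following estimate is a periodic analogue of an embedding in [11].

**Lemma 2.4.** *If $0<A_1\le A_2\le1/2$, $P\le A_2$ and $A_1<Q\le A_1^\sharp$, then*
$$\|\langle v\rangle^{-d(Q-A_1)}\Psi_P(F,G)\|_{(Q)}\lesssim[F]_{A_1}[G]_{A_2}.$$

*Proof.* For $A_1<A_2$ use Lemmas 2.3(ii) and 2.2(ii). Let $A_1=A_2=A$ and $r=1/(1-A)$. For trigonometric polynomials with $|\hat f|\ge F$ and $|\hat g|\ge G$, put
$$H(x,v)=\int_{\mathbb T^d}g(y)\overline{f(y-x)}e^{-2\pi ivy}dy=\sum_n\overline{\hat f(n)}\hat g(n+v)e^{2\pi inx}.$$
The Hausdorff–Young inequality gives $\Psi_P(F,G)(v)\le\|H(\cdot,v)\|_r$. Since $1/Q\ge r$, Minkowski's inequality bounds our norm by
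$$\Big\|\,\|\langle v\rangle^{-d(Q-A)}H(x,v)\|_{\ell^{(Q)}_v}\Big\|_{L^r_x}.$$
By Lemma 2.2(iii) this is at most a constant times $\big\|\,\|g\overline{T_xf}\|_r\big\|_{L^r_x}=\|f\|_r\|g\|_r$. ∎

## 3. Boundedness on Sobolev and Wiener amalgam spaces: sufficient conditions

We begin with the global estimate. For $\theta\ge\max\{Q,S_1,S_2\}$ it is covered by the weighted Young inequalities of [8].

**Lemma 3.1.** *Condition $(\mathrm G_\theta)$ implies*
$$\|\langle u\rangle^{-d\lambda}\Psi_\theta(b,c)\|_{(Q)}\lesssim\|b\|_{(S_1)}\|c\|_{(S_2)}.\tag{3.1}$$

*Proof.* By (2.2), $\Psi_\theta(b,c)$ is controlled in $\ell^{(\gamma)}$. Hölder's inequality then gives (3.1), unless $\lambda=Q-\gamma>0$. In that case Lemma 2.3(i) bounds the part $u\in\Delta_l$ by $\mathcal C_l^{S_1}b\;\mathcal C_l^{S_2}c$. This sequence lies in $\ell^{(S)}\subset\ell^{(Q)}$. ∎

For the local estimate, write $\tilde F=\langle\cdot\rangle^{-d\alpha_1}F$, $\tilde G=\langle\cdot\rangle^{-d\alpha_2}G$ and
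$$\Lambda(F,G)=\|\langle v\rangle^{-d\kappa}\Psi_P(\tilde F,\tilde G)\|_{(Q)}.$$
Let $R_0,R_1,R_2$ be the sets of pairs $(n,v)$ on which, respectively, $\langle v\rangle$, $\langle n+v\rangle$, $\langle n\rangle$ is the smallest of these three numbers. The other two then differ by a factor of at most 2. Denote by $\Lambda_j$ the part of $\Lambda$ with $v\in\Delta_j$, and by $\Lambda_j^\rho$ its further restriction to $R_\rho$.

**Proposition 3.2.** *If (L) holds, then $\Lambda(F,G)\lesssim[F]_{A_1}[G]_{A_2}$.*

*Proof.* Normalize $[F]_{A_1}=[G]_{A_2}=1$. By symmetry it suffices to bound $(\Lambda_j^\rho)_j$ in $\ell^{(Q)}$ for $\rho=0,2$.

*Step 1: $x_\rho,y_\rho>0$.* Then $\Sigma=(x_0+x_1+x_2)/2>0$. For $\varepsilon_1,\varepsilon_2\ge0$ put $\sigma=A_1+\varepsilon_1$, $\tau=A_2+\varepsilon_2$ and
$$b_i=N^{-i\varepsilon_1}\|F^i\|_{(\sigma)},\qquad c_i=N^{-i\varepsilon_2}\|G^i\|_{(\tau)},$$
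$$E=\min\{\Sigma-\varepsilon_1-\varepsilon_2,\ z_2-\varepsilon_1,\ z_1-\varepsilon_2,\ z_0\}.$$
By (2.3), the part of $\Lambda_j^\rho$ with $n\in\Delta_i$ is at most a constant times
$$\begin{aligned}&N^{-jE}N^{-(j-i)\delta}b_ic_j,&&\delta=\varepsilon_1-\alpha_1&&(\rho=2,\ i\le j),\\&N^{-jE}N^{-(i-j)\delta}b_ic_i,&&\delta=\min\{x_0-\varepsilon_1-\varepsilon_2,\,y_0\}&&(\rho=0,\ i\ge j).\end{aligned}$$
In the second line, if $\sigma+\tau<P$, we use Hölder's inequality in $n$ instead of (2.3). It gives the factor $N^{-iy_0+j(Q-\kappa)}=N^{-jz_0-(i-j)y_0}$.

We choose the parameters as follows.

- Take $\varepsilon_2=0$ if $z_1=0$, and $\varepsilon_2>0$ small otherwise.
- Take $\varepsilon_1=0$ if $z_2=0$. For $\rho=2$ we then have $\delta=-\alpha_1=y_2>0$.
- If $z_2>0$, take $\varepsilon_1>0$ small for $\rho=0$, and slightly larger than $(\alpha_1)_+$ for $\rho=2$. In the latter case $(\alpha_1)_+<\min\{\Sigma,z_2\}$, because $\Sigma-\alpha_1=x_2$ and $z_2-\alpha_1=y_2$.

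Then $\delta>0$ and $E\ge0$, with $E>0$ if $z_0z_1z_2>0$. Summation in $i$ gives
$$\Lambda_j^\rho\lesssim N^{-jE}b'_jc'_j,$$
where $b',c'$ are the convolutions of $b,c$ with $N^{-\delta|\cdot|/2}$. By Lemma 2.2, $b'\in\ell^{(A_1^\flat)}$ always, and $b'\in\ell^{(A_1^\sharp)}$ if $z_2>0$. The symmetric statement holds for $c'$.

This suffices if $E>0$. It also suffices if $A_1A_2>0$, since then $b'c'\in\ell^1$. Suppose that $E=0$ and, say, $A_1=0$. If $z_1=0$, apply (L2). Otherwise $z_2\ge z_1>0$, so $z_0=0$, and (L4) applies.

*Step 2: $\rho=0$ and $x_0y_0=0$.* First let $y_0=0$. The inner $\ell^{(P)}_n$ norm over $R_0$ is then bounded uniformly in $v$. For $x_0=0$ this is Hölder's inequality. For $x_0>0$, take $\varepsilon_1=\varepsilon_2=x_0/2$ above. The inner norm is $\lesssim\|b_ic_i\|_{(P)}$, which is bounded by (L3). Hence $\Lambda^0_j\lesssim N^{j(Q-\kappa)}=N^{-jz_0}$, and (L6) completes this case.

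Now let $x_0=0<y_0$. Then $\kappa=\Sigma\ge0$ and
$$\Lambda_j^0\lesssim N^{-j\kappa}\|\Psi_P(F,G)\|_{\ell^{(Q)}(\Delta_j)}.$$
Put $\eta=\min\{A_1,A_2,A_1+A_2-P\}$, so that $z:=\min\{z_0,z_1,z_2\}=\kappa+\eta-Q$. If $\kappa=0$, use (2.2). If $\kappa>0$, there are three possibilities, up to symmetry.

- If $z>0$, then (2.3) gives $\Lambda_j^0\lesssim N^{-j\min\{\kappa,z\}}$.
- If $z_0=0$ and $z_1,z_2>0$, then $0<\eta<\min\{A_1,A_2,Q\}$. Lemma 2.3(i) gives $\Lambda_j^0\lesssim\mathcal C_j^{A_1}F\;\mathcal C_j^{A_2}G$, a product of two $\ell^2$ sequences.
- If $z_1=0$, then $A_1\le A_2$ and $P\le A_2$. By (L1), $A_1<Q\le A_1^\sharp$, which forces $A_1>0$. Lemma 2.4 applies.

In the remaining steps $\rho=2$ and $x_2y_2=0$. Then $\alpha_1=\Sigma-x_2=z_2-y_2\ge0$. We put $\sigma=\alpha_1+A_1$ and use
$$\Lambda_j^2\lesssim N^{-jx_2}\|\Psi_P(\tilde F,G^j)\|_{\ell^{(Q)}(\Delta_j)}.$$

*Step 3: $x_2=0$.* Here $y_2=A_2-Q$, $z_1=\sigma-Q$ and $z_0=\sigma+A_2-P-Q$. We bound $\Psi=\Psi_P(\tilde F,G)$ in $\ell^{(Q)}$. By (2.2), it is enough that $\|\tilde F\|_{(\sigma_0)}\lesssim1$ for $\sigma_0=\max\{Q,P+Q-A_2\}$. Lemma 2.2(iii) gives this if $z_0,z_1>0$. It also gives it if $z_1=0$, by (L1), and if $z_0=y_2=0$, by (L5).

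There remains the case $Q=\sigma+A_2-P<\min\{\sigma,A_2\}$. If $Q>0$, apply Lemma 2.3(i) with $\vartheta=1$ to the $N^j$ points where $\Psi$ is largest. With Lemma 2.2(iii) this yields
$$N^{jQ}\Psi^*(N^j)\lesssim\mathcal C_j^{A_1}F\;\mathcal C_j^{A_2}G,$$
and we conclude by (L4). If $Q=0$, the rearrangement inequality gives
$$\Psi(v)\le\|\tilde F^*G^*\|_{(P)}\lesssim\|\mathcal C^{A_1}F\;\mathcal C^{A_2}G\|_{(P)},$$
and we conclude by (L3).

*Step 4: $y_2=0<x_2$.* Here $x_2=Q-A_2$, $z_1=\sigma-A_2$ and $z_0=\sigma-P$. By (L1), $0<A_2<Q\le A_2^\sharp$.

Suppose that $z_1>0$. By Lemma 2.2(iii) and (L5), there is $\sigma_0>A_2$ with $\sigma_0\ge P$ and $\|\tilde F\|_{(\sigma_0)}\lesssim1$. For $\tau=\min\{\sigma_0,Q\}$, (2.3) gives
$$\Lambda_j^2\lesssim N^{j(A_2-\tau)}\|G^j\|_{(\tau)}\lesssim\mathcal C_j^{A_2}G,$$
which suffices.

Suppose that $z_1=0$, so that $P\le\sigma=A_2$. If $A_1>0$, the Sobolev embedding on $\mathbb T^d$ gives $[\tilde F]_{A_2}\lesssim[F]_{A_1}$. We then apply Lemma 2.4 with both indices equal to $A_2$.

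If instead $A_1=0$, then $P<A_2$ by (L5), and $Q\le1/2$ by (L2). Since $\tilde F\le\langle\cdot\rangle^{-dA_2}$, the double sequence $H(n,v)=\tilde F(n)G^j(n+v)$ satisfies
$$\#\{H>t\}\lesssim(\|G^j\|_{(A_2)}/t)^{1/A_2}.$$
Thus $H^*(l)\lesssim l^{-A_2}\|G^j\|_{(A_2)}$. Let $H'$ consist of its $N^j$ largest entries. As $P<A_2<Q$,
$$\Lambda_j^2\lesssim N^{j(A_2-Q)}\big(\|H'\|_{(Q)}+N^{j(Q-P)}\|H-H'\|_{(P)}\big)\lesssim\|G^j\|_{(A_2)}.$$
Lemma 2.2(i) finishes the proof. ∎

**Remark 3.3.** Steps 1 and 2 give a factorization that we need below. Assume only that the numbers (1.3) are nonnegative, that $A_1A_2>0$ if $z_0z_1z_2=0$, and that $z_0>0$ and $P\le A_1^\sharp+A_2^\sharp$ if $y_0=0$. Call $R_1$ or $R_2$ *regular* if the corresponding $x_\rho y_\rho$ is positive. Call $R_0$ regular if $x_0>0$, or if $\kappa,z_1,z_2>0$. On a regular region,
$$\Lambda_j^\rho(F,G)\le N^{-j\varepsilon}b_j(F)c_j(G),\qquad\|b(F)\|_{\ell^2}\lesssim[F]_{A_1},\quad\|c(G)\|_{\ell^2}\lesssim[G]_{A_2}.\tag{3.2}$$
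Here $\varepsilon\ge0$, and $\varepsilon>0$ if $z_0z_1z_2>0$.

Two more lemmas are needed when $(\mathrm G_Q)$ fails.

**Lemma 3.4.** *Suppose that $(\mathrm G_P)$ holds and $(\mathrm G_Q)$ fails. Then $P\le\theta_*\le Q$ and $P<Q$, and $(\mathrm G_\theta)$ holds for $0\le\theta<\theta_*$. If $Q\le S$, then $\theta_*=S+\lambda-Q>\max\{S_1,S_2\}$.*

*Proof.* The inequality $P\le\theta_*$ is contained in $(\mathrm G_P)$. We have $\min S_i<Q$, since otherwise $(\mathrm G_Q)$ would hold. Therefore $\lambda>0$, and the endpoint clause of $(\mathrm G_P)$ gives $\lambda+\min S_i>Q$. So for $\theta<\theta_*$ we have $\gamma\ge0$ and $\lambda>Q-\gamma$, which gives $(\mathrm G_\theta)$. Hence $\theta_*\le Q$. Clearly $P\ne Q$. If $Q\le S$, the failure of $(\mathrm G_Q)$ forces $\lambda\le Q$, and the last claim follows. ∎

**Lemma 3.5.** *Let $\max\{S_1,S_2\}<\theta<Q\le S$ and $\lambda\ge Q-S+\theta$. Then*
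$$\|\langle u\rangle^{-d\lambda}\Psi_\theta(b^{(j)},c^{(j)})(u)\|_{\ell^{(Q)}_{u,j}}\lesssim\big\|\,\|b_k^{(j)}\|_{\ell^2_j}\big\|_{(S_1)}\big\|\,\|c_k^{(j)}\|_{\ell^2_j}\big\|_{(S_2)}.$$

*Proof.* For $k$ in a dyadic cube $I$ of side $2^l$, put $\mathcal E_lb(k)=N^{-l\theta}\|b\|_{\ell^{(\theta)}(5I)}$, and let $\mathcal Mb=\sup_l\mathcal E_lb$. Put $h_l=\mathcal E_lb\,\mathcal E_lc$ and $h=\mathcal Mb\,\mathcal Mc$. Then $h_l\le h$, and $h_l^*$ is constant on $[1,N^l]$. As in the rearrangement proof of Jawerth's embedding [18], Hölder's inequality gives
$$N^{-l\lambda}\|\Psi_\theta(b,c)\|_{\ell^{(Q)}(\Delta_l)}\lesssim N^{l(S-\theta)}\|h_l\|_{(\theta)}\lesssim\sum_{i\ge l}N^{-(i-l)(S-\theta)}N^{iS}h^*(N^i).$$
Since $Q\le S$, the left side of (3.1) is $\lesssim\|\mathcal Mb\,\mathcal Mc\|_{(S)}$.

Apply this for each $j$. By the inequalities of Minkowski and Hölder, the norm in the lemma is at most a constant times
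$$\big\|\,\|\mathcal Mb^{(j)}\|_{\ell_j^{(Q/2)}}\big\|_{(S_1)}\big\|\,\|\mathcal Mc^{(j)}\|_{\ell_j^{(Q/2)}}\big\|_{(S_2)}.$$
The Hardy–Littlewood maximal operator is bounded on $\ell^{p_0}(\mathbb Z^d;\ell^{q_0})$ for $1<p_0,q_0<\infty$ [5]. The numbers $S_1,S_2,Q/2$ lie in $(0,\theta)$. So this theorem, applied to the $1/\theta$-th powers, removes $\mathcal M$. Finally $\ell^2\subset\ell^{(Q/2)}$. ∎

**Theorem 3.6.** *Assume (L), $(\mathrm G_P)$, and one of $(\mathrm G_Q)$ and (I). Then (1.2) holds, and the operator norm is $\lesssim\|a\|_{M^{p,q}_{m,\kappa,\lambda}}$.*

*Proof.* We prove (2.1). If $(\mathrm G_Q)$ holds, put $\theta=\max\{P,Q\}$. Minkowski's inequality gives
$$\Phi\le\big\|\langle u\rangle^{-d\lambda}\|\Lambda(F_k,G_{k+u})\|_{\ell_k^{(\theta)}}\big\|_{(Q)},$$
and Proposition 3.2 and Lemma 3.1 apply.

Assume from now on that $(\mathrm G_Q)$ fails and (I) holds. Take $\theta=\theta_*$ if $w=0$ or $\theta_*=P$. Otherwise take $\theta\in(P,\theta_*)$ close to $\theta_*$. By Lemma 3.4 and (I1), $P\le\theta<Q$.

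Let primes refer to the local problem with $(Q,\kappa)$ replaced by $(\theta,\kappa')$, where $\kappa'=\kappa-Q+\theta$. Among the numbers (1.3), only $x_1$ and $x_2$ change. They become $x_i'=x_i-Q+\theta\ge0$, and they are positive if $w>0$. The hypotheses of Remark 3.3 hold for the primed problem, by (I2), (L3) and (L6). By Hölder's inequality in $v\in\Delta_j$, the contribution of $R_\rho$ to $\Phi$ is at most a constant times
$$\big\|\langle u\rangle^{-d\lambda}\|(\Lambda')_j^\rho(F_k,G_{k+u})\|_{\ell_k^{(\theta)}}\big\|_{\ell^{(Q)}_{u,j}}.\tag{3.3}$$

*Regular regions.* Insert (3.2) in (3.3). If $Q\le S$, Lemmas 3.4 and 3.5 give the required bound. If $Q>S$, then $z_0z_1z_2>0$ and $w>0$. So $\varepsilon>0$ in (3.2), and $(\mathrm G_\theta)$ holds. We apply Lemma 3.1 for each $j$ and sum.

*The other regions.* By (I1) and symmetry, we are left with $R_2$ when $x_2'=0$, and with $R_0$ when $x_0=\kappa'=0$. In the second case $\alpha_1=\alpha_2=x_2'=0$.

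In both cases $w=0$, so $\theta=\theta_*$. Also $\alpha_1=\Sigma'\ge0$, $y_2=A_2-\theta$ and $z_1=\alpha_1+A_1-\theta$. By (I) and Lemma 3.4,
$$\max\{P,S_1,S_2\}<\theta<\min\{Q,A_2\},\qquad Q\le S,\qquad\lambda=Q-S+\theta.$$
On the region in question,
$$W\asymp\langle n\rangle^{-d\alpha_1}\langle v\rangle^{-d(Q-\theta)}\langle u\rangle^{-d\lambda}.$$
Let $\Phi_{j,l}$ be its contribution to $\Phi$ from $u\in\Delta_l$, $v\in\Delta_j$.

Let $\vartheta=\theta\pm\varepsilon$ with $\varepsilon>0$ small, and suppose that $\|F'_k\|_{(\vartheta)}\le b_k$ and $\|G'_k\|_{(\vartheta)}\le c_k$. Hölder's inequality in $v$ and Lemma 2.3(i) give
$$\begin{aligned}&N^{-l\lambda-j(Q-\theta)}\big\|\,\|F'_k(n)G'_{k+u}(n+v)\|_{\ell^{(P)}_{k,n}}\big\|_{\ell^{(Q)}(\Delta_l\times\Delta_j)}\\&\qquad\lesssim N^{-l\lambda+j(\theta-\vartheta)}\|\Psi_\vartheta(b,c)\|_{\ell^{(Q)}(\Delta_l)}\lesssim N^{(j-l)(\theta-\vartheta)}\,\mathcal C_l^{S_1}b\;\mathcal C_l^{S_2}c.\end{aligned}\tag{3.4}$$

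If $z_1>0$, take $F'_k=\tilde F_k$ and $G'_k=G_k$. By Lemma 2.2 we may take $b_k\asymp[F_k]_{A_1}$ and $c_k=[G_k]_{A_2}$, for both signs. Hence
$$\Phi_{j,l}\lesssim N^{-\varepsilon|j-l|}\,\mathcal C_l^{S_1}b\;\mathcal C_l^{S_2}c,$$
which suffices because $Q\le S$.

If $z_1=0$, then $x_0>0$ and $A_1>0$ by (I). So the region is $R_2$, and $\alpha_1=\Sigma'>0$, whence $A_1<\theta$. Put $b_k^{(i)}=\|F_k^i\|_{(A_1)}$ and $c_k^{(j)}=\|G_k^j\|_{(A_2)}$. Then $\|\tilde F_k^i\|_{(\vartheta)}\lesssim N^{i(\vartheta-\theta)}b_k^{(i)}$. Applying (3.4) to $\tilde F_k^i$ and $G_k^j$, with the favourable sign, gives
$$\Phi_{j,l}\lesssim\sum_iN^{-\varepsilon|j-l-i|}\,\mathcal C_l^{S_1}b^{(i)}\;\mathcal C_l^{S_2}c^{(j)}.$$
For a fixed value of $j-l-i$, the pairs $(i,l)$ and $(j,l)$ determine each other. Hölder's inequality and $Q\le S$ therefore yield
$$\|\Phi_{j,l}\|_{\ell^{(Q)}_{j,l}}\lesssim\|b_k^{(i)}\|_{\ell^{(S_1)}_{k,i}}\|c_k^{(j)}\|_{\ell^{(S_2)}_{k,j}}.$$
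Since $S_1,S_2<A_2\le1/2$ and $A_1A_2>0$, Lemma 2.2(i) completes the proof. ∎

## 4. Boundedness on Sobolev and Wiener amalgam spaces: necessary conditions

Let $\delta_n$ be the unit mass at $n$, and let $n_j=(2^j,0,\dots,0)$. Let $X_j^\sigma$ equal $N^{-j\sigma}$ on $\{|n|\le2^{j+3}\}$ and $0$ elsewhere. To *superpose* sequences depending on $j$ means to take their maximum over $1\le j\le J$. Note that $\|\max_{j\le J}X_j^\sigma\|_{(\sigma)}\lesssim J^\sigma$.

**Lemma 4.1.** *For finite nonempty sets $\mathcal J\subset\mathbb N$ and $V\subset\mathbb Z^d$,*
$$[\max_{j\in\mathcal J}X_j^A]_A\lesssim|\mathcal J|^{A^\sharp},\qquad[1_V]_A\lesssim|V|^{A^\flat}.$$

*Proof.* Fejér kernels show that $[F]_0\lesssim\|F\|_\infty$, which settles $A=0$. Let $A>0$. The second estimate follows from Parseval's identity.

For the first, take $\phi\in\mathcal S$ with $\hat\phi\ge1_{\{|\xi|\le8\}}$, and periodize $\sum_{j\in\mathcal J}N^{j(1-A)}\phi(2^jx)$. Its Fourier coefficients majorize every $X^A_j$ with $j\in\mathcal J$. For $|x|\asymp2^{-i}$ its modulus is at most a constant times
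$$N^{i(1-A)}\sum_{j\in\mathcal J}2^{-|i-j|/2}.$$
Integration over these shells gives the claim. ∎

**Proposition 4.2.** *Estimate (3.1) implies $(\mathrm G_\theta)$.*

*Proof.* Unit masses give $\lambda\ge0$. On $\{|u|\le2^{j+1}\}$, the pairs
$$(X_j^{S_1},\delta_0),\qquad(\delta_0,X_j^{S_2}),\qquad(X_j^{S_1},X_j^{S_2})\tag{4.1}$$
have $\Psi_\theta\gtrsim N^{-jS_1}$, $N^{-jS_2}$ and $N^{-j(S-\theta)}$, respectively. Hence $\gamma\ge0$ and $\lambda\ge Q-\gamma$.

Let $\lambda=Q-\gamma>0$. If $\gamma=S_i$, superposition gives $J^Q\lesssim J^{S_i}$, which is false. So $\gamma=S-\theta<\min S_i$, that is, $\max S_i<\theta$. Superposing the third pair gives $Q\le S$. If $\theta=S$, the third pair at scale $J$ contributes $\gtrsim1$ on every $\Delta_j$ with $j\le J$. This is impossible, since $Q>0$. ∎

**Proposition 4.3.** *Estimate (2.1) implies (L).*

*Proof.* Families supported at $k=0$ give $\Lambda(F,G)\lesssim[F]_{A_1}[G]_{A_2}$. Write $U_j=X_j^{A_1}$ and $V_j=X_j^{A_2}$. Directly from the definition,
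$$\begin{aligned}\Lambda_j(\delta_{n_j},\delta_0)&\gtrsim N^{-jx_1},&\Lambda_j(U_j,\delta_0)&\gtrsim N^{-jy_1},\\\Lambda_j(U_j,\delta_{n_{j+2}})&\gtrsim N^{-jz_1},&\Lambda_j(U_j,V_j)&\gtrsim N^{-jz_0}.\end{aligned}\tag{4.2}$$
For the last bound, keep only $4\cdot2^j\le|n|\le6\cdot2^j$. Moreover, the terms with $v=0$ and $n\in\Delta_j$ contribute $\gtrsim N^{-jx_0}$ for $(\delta_{n_j},\delta_{n_j})$, and $\gtrsim N^{-jy_0}$ for $(U_j,V_j)$. With the symmetric bounds, this shows that the numbers (1.3) are nonnegative.

If $y_1$, $z_1$ or $z_0$ vanishes, superposing the corresponding pair gives $\Lambda\gtrsim J^Q$. If $y_0=0$, it gives $\Lambda\gtrsim J^P$. Lemma 4.1 now yields (L2), (L4), and the first cases of (L1) and (L3).

If $z_0=y_2=0$, then $\alpha_1+A_1=P$. For $F=\max_{i\le J}U_i$ and $j=J+5$ we get $\Lambda_j(F,V_j)\gtrsim\|\tilde F\|_{(P)}\gtrsim J^P$. This proves (L5). If $z_0=y_0=0$, then $\kappa=Q$, and $\Lambda_j(U_J,V_J)\gtrsim1$ for all $j\le J$. This proves (L6).

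For the remaining cases we translate to infinity. If $x_0=0$, translate all $F_k$ and $G_k$ by the same vector. In the limit, (2.1) holds with $(\alpha_1,\alpha_2,\kappa)$ replaced by $(0,0,\kappa)$. The new $y_1,y_2$ are the old $z_1,z_2$. If $x_2=0$, translating only the $G_k$ gives (2.1) for $(\alpha_1,0,0)$. The new $y_1,y_0$ are the old $z_1$ and $z_0+Q$. So the second cases of (L1) and (L3) follow from the first. ∎

The interaction condition comes from placing different frequencies at different points $k$.

**Proposition 4.4.** *Estimate (2.1) implies $(\mathrm G_P)$. If $(\mathrm G_Q)$ fails, it also implies (I).*

*Proof.* The choice $F_k=b_k\delta_0$, $G_k=c_k\delta_0$ gives (3.1) with $\theta=P$, hence $(\mathrm G_P)$. Assume that $(\mathrm G_Q)$ fails. We first show that the following is impossible.

$(*)$ For every $J$ there are $F,G^{(1)},\dots,G^{(J)}$ with $[F]_{A_1}\lesssim1$, $[G^{(j)}]_{A_2}\lesssim1$ and $\Lambda_j(F,G^{(j)})\gtrsim1$, uniformly in $j$ and $J$.

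Indeed, given $b,c$, enumerate the support of $c$ by $k\mapsto j(k)$. Put $F_k=b_kF$ and $G_k=c_kG^{(j(k))}$. For fixed $u$ and $v\in\Delta_{j(k+u)}$, keep only the index $k$ in the inner norm. Then $\Phi\gtrsim\|\langle u\rangle^{-d\lambda}\Psi_Q(b,c)\|_{(Q)}$, and Proposition 4.2 would give $(\mathrm G_Q)$.

*Proof of (I1).* By the symmetric form of (4.2), $x_2y_2=0$ would give $(*)$ with $F=\delta_0$. So $x_2,y_2>0$, and likewise $x_1,y_1>0$. If $x_0=0$, apply this conclusion to the triple $(0,0,\kappa)$ obtained by translation.

*Proof of (I2).* Let $z_0z_1z_2=0$. By (4.2) there are pairs $(F^{(j)},G^{(j)})$ of bounded norm, with entries at most 1, such that $\Lambda_j\gtrsim1$. Place the first $J$ pairs at $J$ distinct points $k$, and keep only $u=0$. This gives $J^Q\lesssim J^S$, so $Q\le S$. If $A_1=0$, then $F=\max_{j\le J}F^{(j)}$ gives $(*)$. Hence $A_1>0$, and likewise $A_2>0$.

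*Proof of (I3).* We may assume that $x_2\le x_1$. For $F_k=b_k\delta_0$ and $G_k=c_k\delta_k$,
$$\Phi=\|\langle u\rangle^{-d\lambda}\langle v\rangle^{-dx_2}b_{v-u}c_v\|_{\ell^{(Q)}_{u,v}}.$$
If $b=X_j^{S_1}$ and $c=X_j^{S_2}$, the part $v\in\Delta_j$ is $\gtrsim N^{-jw}$. So $w\ge0$. If $w=0$, superposition gives $Q\le S$.

Suppose finally that $w=0$ and $\theta_*=P$. Then $x_2=Q-P$, and $S=P+Q-\lambda$ by Lemma 3.4. Fix $J$. Choose a periodic map $k\mapsto v(k)$ that takes each value in $\Delta_j$, $1\le j\le J$, with density $1/(J|\Delta_j|)$. Put $F_k=X_l^0(k)\delta_0$ and $G_k=X_l^0(k)\delta_{v(k)}$, with $l$ large in terms of $J$.

For $u\in\Delta_l$ and $v\in\Delta_j$, the inner norm in (2.1) has $\gtrsim N^{l-j}/J$ nonzero terms, each of size $\asymp N^{-l\lambda-jx_2}$. Consequently $\Phi\gtrsim N^{lS}J^{Q-P}$, while the right side of (2.1) is $\lesssim N^{lS}$. Since $P<Q$, this is impossible for large $J$. Thus $\theta_*\ne P$, and $P<\theta_*$ by Lemma 3.4. ∎

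Propositions 2.1, 4.3 and 4.4 give the converse of Theorem 3.6.

**Theorem 4.5.** *If (1.2) holds, then so do (L), $(\mathrm G_P)$, and at least one of $(\mathrm G_Q)$ and (I).*

**Corollary 4.6.** *All symbols in $M^{p,q}$ give bounded operators $L^r_t\to L^r$ if and only if (1.4) holds, with $t=t_0>0$ excluded when $r=1$ or $q=r'$.*

*Proof.* Here $(\mathrm G_P)$ is the first condition in (1.4). It implies $(\mathrm G_Q)$ and $Q\le\min\{A_1,A_2\}$. Nonnegativity of (1.3) then means $t\ge t_0$.

For $t=0$, (L1)–(L6) follow from $A_i\le A_i^\sharp$ and $y_0=z_0+Q$. For $t>0$ we have $y_1,z_1,z_2>0$, so only (L3) and (L5) can fail, and only at $t=t_0$. There $P>1/2$. Condition (L3) then fails exactly when $A_1A_2=0$, that is, when $r\in\{1,\infty\}$. Condition (L5) fails exactly when $Q=A_2$, that is, when $q=r'$, since in that case $A_1^\sharp=1/2$. Finally, $r=\infty$ forces $q=r'$. ∎

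## 5. Symbols with a radial weight

Now let $r_i=r$, $s_i=s$ and $m=t_i=0$. Then $S=1$ and $\max\{A_1,A_2\}=1/2$, and (1.5) reads
$$\eta=\min\{A_1,A_2,A_1+A_2-P\},\qquad\gamma=\min\{S_1,S_2,1-P\}.$$
Put $L_1=A_1^\sharp$ if $0<\eta<\min\{Q,A_2\}$, and $L_1=0$ otherwise. Define $L_2$ by exchanging the indices.

**Theorem 5.1.** *Let $1\le p,q,r,s\le\infty$ and $\nu\in\mathbb R$. All symbols in $M^{p,q}_\nu$ give bounded operators on $W(L^r,L^s)$ if and only if $\eta\ge0$, $\nu\ge\nu_0$, and the following conditions hold in the case $\nu=\nu_0>0$.*

(a) *If $Q\le\gamma$, then $\eta>0$.*

(b) *If $Q>\gamma$, then $p<\infty$; moreover $Q\le S_1+L_2$ if $\gamma=S_1$, and $Q\le S_2+L_1$ if $\gamma=S_2$.*

*Proof.* We study (2.1) with $W=\langle(u,v)\rangle^{-d\nu}$. Put $B_j=\Delta_0\cup\dots\cup\Delta_j$.

*Sufficiency.* The case $\nu=\nu_0=0$ is (1.1). In general put $\theta=1-\gamma\ge\max\{P,1/2\}$ and $\vartheta=\min\{Q,\theta\}$. Let $b_k=[F_k]_{A_1}$ and $c_k=[G_k]_{A_2}$, normalized in $\ell^{(S_1)}$ and $\ell^{(S_2)}$. We have
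$$\|\Psi_P(F_k,G_{k'})\|_{\ell^{(\vartheta)}(B_j)}\lesssim N^{j(\vartheta-\eta)_+}b_k^{(j)}c_{k'}^{(j)},\qquad\|b_k^{(j)}\|_{\ell_j^{(L_1)}}\lesssim b_k,\quad\|c_k^{(j)}\|_{\ell_j^{(L_2)}}\lesssim c_k.$$
This follows from Lemma 2.2 together with (2.2), Lemma 2.3(ii) or Lemma 2.3(i), according as none, one or both of the $L_i$ are positive.

Let $\Phi_j$ be the part of $\Phi$ with $(u,v)\in B_j^2\setminus B_{j-1}^2$. The inequalities of Hölder and Minkowski, and then (2.2), give
$$\Phi_j\lesssim N^{j((Q-\eta)_+-\nu)}\|\Psi_\theta(b^{(j)},c^{(j)})\|_{\ell^{(Q)}(B_j)}\lesssim N^{j(\nu_0-\nu)}\beta_j^1\beta_j^2,\tag{5.1}$$
where $\beta_j^1=\|b^{(j)}\|_{(S_1)}$ and $\beta_j^2=\|c^{(j)}\|_{(S_2)}$. By Minkowski's inequality, $\beta^i$ has bounded norm in $\ell^{(\min\{S_i,L_i\})}$. This settles $\nu>\nu_0$.

Let $\nu=\nu_0>0$. In case (a), $0<\eta<Q\le\gamma\le1/2$. So some $L_i$ is at least $1/2$, and (5.1) suffices.

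In case (b), suppose first that $\gamma<\min S_i$. Then $\gamma=1/p>0$. Use $b^{(j)}\lesssim b$ and $c^{(j)}\lesssim c$ in the middle term of (5.1). Lemma 2.3(i) gives $\Phi_j\lesssim\mathcal C_j^{S_1}b\;\mathcal C_j^{S_2}c$, which is summable.

By symmetry it remains to treat $\gamma=S_1$. Then $S_1<S_2$. For otherwise $\gamma=S_1=S_2=1/2$, so $P\le1/2$, while (b) would force $L_1,L_2>0$ and hence $P>1/2$. If $S_1=0$, then (5.1) and $Q\le L_2$ suffice. If $S_1>0$, Lemma 2.3(ii) gives $\Phi_j\lesssim\beta_j^2\,\mathcal C_j^{S_1}b$. This sequence lies in $\ell^{(\min\{1,S_1+L_2\})}\subset\ell^{(Q)}$.

*Necessity.* One of the pairs (4.1) has $\Psi_P\gtrsim N^{-j\gamma}$ on $B_j$; call it the global pair of scale $j$. Replacing $S_i$ by $A_i$ gives a local pair with $\Psi_P\gtrsim N^{-j\eta}$ on $B_j$. When $\eta=A_1$, we choose $(X_j^{A_1},\delta_0)$.

For $F_k=b_kF$ and $G_k=c_kG$, the inner norm in (2.1) is $W\,\Psi_P(b,c)(u)\,\Psi_P(F,G)(v)$. The term $u=v=0$ shows that $\eta\ge0$. Next use the two pairs of scale $j$, replacing the local one by $(\delta_0,\delta_{n_j})$ if $Q\le\eta$, and the global one likewise if $Q\le\gamma$. The terms $u,v\in\Delta_j$ give $\nu\ge\nu_0$.

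Let $\nu=\nu_0>0$. If $Q\le\gamma$ and $\eta=0$, local pairs of large scale would give $\langle v\rangle^{-dQ}\in\ell^{(Q)}(\mathbb Z^d)$, which is false. If $p=\infty$, then $\eta=\gamma=0$. We would likewise get $\langle(u,v)\rangle^{-2dQ}\in\ell^{(Q)}(\mathbb Z^{2d})$, which is false too.

Finally let $Q>\gamma=S_1$. For $1\le j\le J$, let $(F^{(j)},G^{(j)})$ be $(\delta_0,\delta_0)$ if $Q\le\eta$, the local pair of scale $J$ if $\eta=0$, and the local pair of scale $j$ otherwise. Put
$$F_k=N^{-jS_1}F^{(j)}\ \ (k\in\Delta_j),\qquad G_0=\max_{j\le J}G^{(j)},$$
and let all other members of the two families vanish. By Lemma 4.1, $[G_0]_{A_2}\lesssim J^{L_2}$. Each set $\Delta_j\times B_j$ contributes $\gtrsim1$ to $\Phi$. Hence $J^Q\lesssim J^{S_1+L_2}$, so $Q\le S_1+L_2$. The case $\gamma=S_2$ is symmetric. ∎
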